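\documentclass[pra,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\scl}{\mathrm{sc}}

\begin{document}
\title{\bf Generalized uncertainty principle and thermostatistics:\\
the quantum correction and the limits of universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Semiclassically, a generalized uncertainty principle (GUP) shifts the internal
energy and the heat capacity by amounts that do not depend on the potential. We
determine how much of this statement survives in the quantum theory, in three
dimensions with noncommuting coordinates and to all orders in the deformation.
For a class of isotropic algebras containing that of Kempf, Mangano and Mann,
and for general confining central potentials, we prove the semiclassical formula
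and find its $\hbar^2$ correction, with a remainder that is uniform up to
infinite temperature. For potentials $g|X|^s$ with $s>1/2$, the exact energy
shift exceeds the semiclassical one by an explicit positive multiple of
$T^{1-2/s}$ at high temperature. The two therefore agree in this limit if and
only if $s<2$, while the heat capacity shift tends to $-3k_B/2$ for every such
$s$. For the higher order GUP with a maximal momentum, the first correction is
of order $\hbar^2\ln(1/\hbar)$, and we compute its coefficient.
\end{abstract}

\maketitle

\section{Introduction}
Several approaches to quantum gravity indicate that distances below the Planck
scale cannot be resolved, and some of them also bound the momentum of a particle
\cite{Garay,Hoss}. In quantum mechanics these features are modelled by a
generalized uncertainty principle (GUP), that is, by deformed commutation
relations. Two standard examples are the algebra of Kempf, Mangano and Mann
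(KMM) \cite{KMM,Kempf} and Pedram's higher order algebra (GUP$^*$)
\cite{Pedram}. Spectra in such theories are known only for a few systems, such
as the oscillator \cite{Chang1} and, approximately, the hydrogen atom
\cite{Brau,Benczik}.

For this reason, GUP thermodynamics is usually based on a classical integral
with a deformed phase space measure \cite{Chang2,Fityo}. Recent examples are
Refs.~\cite{Pachol,Ivetic}. Starting from Fityo's partition function
\cite{Fityo}, Abbasiyan-Motlaq and Pedram \cite{AP} showed that the shifts of
the internal energy and heat capacity are fixed by the algebra alone, and
evaluated them for KMM's GUP and GUP$^*$. The quantum evidence for this method
comes from the oscillator \cite{Fityo}, from one-dimensional WKB arguments
\cite{Tao}, and from special spectra treated to first order in the deformation
\cite{AP0,PW}. We know of no estimate of its error for general potentials and
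noncommuting coordinates.

In this paper we start from the quantum trace. Theorem~\ref{t1} recovers the
result of Ref.~\cite{AP} for central potentials as the leading term and gives
the next term, which depends on the potential. Theorem~\ref{t2} decides when this
dependence persists at high temperature. Theorem~\ref{t3} treats GUP$^*$, for
which an expansion in powers of $\hbar$ does not exist.

We use the known description of a GUP by a curved momentum space \cite{Wagner}.
Our correction extends that of Wigner and Kirkwood \cite{WK}. Related expansions
are known for Schr\"odinger operators on smooth manifolds \cite{BP,CdV}, for
fractional Laplacians in flat space \cite{Acuna}, and for Laplacians with conic
singularities \cite{Cheeger}. They do not cover the present problem, in which
the metric is singular, the kinetic energy may diverge at the singularity, and
the potential is a nonlocal operator.

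\section{The Generalized Uncertainty Principle}
We consider commuting momenta in three dimensions and
\begin{equation}\label{alg}
[X_i,P_j]=i\hbar f_{ij},\qquad
f_{ij}=f(P)(\delta_{ij}-n_in_j)+F(P)n_in_j,\qquad n_i=P_i/P .
\end{equation}
The matrix $f_{ij}$ is smooth and positive definite on
$\mathcal M=\{P<P_{\max}\}$, and $f_{ij}(0)=\delta_{ij}$. The two main examples,
with $\beta>0$ and $\beta'\ge0$, are
\begin{align}
\text{KMM:}&\quad f=1+\beta P^2,\quad F=1+(\beta+\beta')P^2,\quad P_{\max}=\infty,\\
\text{GUP}^*\text{:}&\quad f=F=(1-\beta P^2)^{-1},\quad P_{\max}=\beta^{-1/2}.
\end{align}

The vector fields $e_i=f_{ij}\,\partial/\partial P_j$ are orthonormal for the
metric
\begin{equation}
\gamma=\dd\rho^2+r^2\dd\Omega^2,\qquad
\rho=\int_0^P\frac{\dd P}{F},\qquad r=\frac Pf .
\end{equation}
Its volume element is $\dd\mu=\dd^3P/J$, where $J=f^2F$ is the Jacobian of
Ref.~\cite{Fityo}. Derivatives of $r$ and of the kinetic energy $K=P^2/2m$ are
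always taken with respect to $\rho$. Since
$\operatorname{div}e_i=2(r'-1)n_i/r$, the usual symmetric representation on
$C_c^\infty(\mathcal M)\subset L^2(\dd\mu)$ is
\begin{equation}
X_i=i\hbar\,(e_i+q\,n_i),\qquad q=(r'-1)/r .
\end{equation}
In general these operators do not commute. We have
$\sum_i|e_i\psi+qn_i\psi|^2=|\nabla\psi|^2+q\,\partial_\rho|\psi|^2+q^2|\psi|^2$,
so an integration by parts gives $\sum_i\|X_i\psi\|^2=\hbar^2Q(\psi)$ with
\begin{equation}\label{W}
Q(\psi)=\int\big(|\nabla\psi|^2+W|\psi|^2\big)\dd\mu,\qquad
W=\frac{1-r'}{r^2}-\frac{r''}{r}.
\end{equation}
Let $A=-\Delta+W$ be the Friedrichs operator of this form, and put
$|X|=\hbar\sqrt A$. A central potential $U(|X|)$ is then defined by the spectral
theorem, without ordering ambiguity. The scalar curvature of $\gamma$ is
$\mathcal R=-4r''/r+2(1-r'^2)/r^2$, and we shall need the combination
\begin{equation}\label{a}
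a=\frac{\mathcal R}{6}-W=\frac{rr''-(1-r')(2-r')}{3r^2}.
\end{equation}

Let $\rho_*=\rho(P_{\max})$, and let $d=\rho_*-\rho$ be the distance to the edge
of momentum space. We use two conditions on the algebra. Here and in all
estimates, $c$, $C$ and $C_n$ denote positive constants.
\begin{itemize}
\item[(A)] $\rho_*$ and $\mu(\mathcal M)$ are finite, and $W$ is bounded below.
For small $d$ we have $r\ge cd$, $|r^{(n)}|\le C_nr\,d^{-n}$ for all $n$, and
$|K^{(n)}|\le CKd^{-n}$ for $n=1,2$.
\item[(B)] There is $\eta>0$ such that
$\int_{d<\delta}K\,\dd\mu\le C\,\delta^{2+\eta}K|_{d=\delta}$ for small $\delta$.
\end{itemize}
Since $K$ increases with $\rho$, condition (B) implies
$\mu\{d<\delta\}\le C\delta^{2+\eta}$, and hence
\begin{equation}\label{int}
\int d^{-2-\epsilon}\,\dd\mu<\infty\qquad(\epsilon<\eta).
\end{equation}
We show in Sec.~\ref{app} that KMM's GUP satisfies (A) and (B), while GUP$^*$
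satisfies only (A). Condition (A) has three consequences.

{\it Local geometry.} On a shell $\delta/2<d<2\delta$, the metric
$\delta^{-2}\gamma$ is a warped product over a sphere of radius
$r|_{d=\delta}/\delta\ge c$. The warping function, its reciprocal and
$\delta^2W$ are bounded with all derivatives, uniformly in $\delta$. Hence, for
a small fixed $c_0$, every point $y$ has normal coordinates on a ball of radius
$\ell(y)=c_0d(y)$. After rescaling this ball to unit size, the metric, its
inverse and $\ell^2W$ are bounded with all derivatives, uniformly in $y$. In
particular $|a|\le Cd^{-2}$.

{\it Density of states.} Put $k=1/d-1/\rho_*$, so that $0\le k\le1/d$. Then
$\sum_i[X_i,kn_i]=i\hbar(d^{-2}+2k/r)$, and the Cauchy--Schwarz inequality gives
\begin{equation}
\|\psi/d\|^2\le4Q(\psi),\qquad\text{so that}\qquad |X|\ge\hbar/(2\rho_*).
\end{equation}
Summing the Euclidean Sobolev inequality over a cover by the above balls with
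bounded overlap, we get
$\|\psi\|_6^2\le C(\|\nabla\psi\|^2+\|\psi/d\|^2)\le CQ(\psi)$. For a symmetric
Markov semigroup, such an inequality implies an $L^2\to L^\infty$ bound
$Ct^{-3/4}$ (Ref.~\cite{Davies}, Theorem 2.4.2). We apply this to $A$ plus a
constant, and use the spectral gap for large $t$. Thus $A$ has discrete
eigenvalues $k_n^2$ with normalized eigenfunctions $\phi_n$, and for all
$t,\Lambda>0$
\begin{equation}\label{ultra}
\|e^{-tA}\|_{2\to\infty}\le Ct^{-3/4},\qquad
\sum_{k_n\le\Lambda}|\phi_n(y)|^2\le C\Lambda^3 .
\end{equation}

{\it Finite propagation speed.} For a bounded real Lipschitz function $b$ we have
$\operatorname{Re}Q(e^{2b}\psi,\psi)=Q(e^b\psi)-\|\,|\nabla b|e^b\psi\|^2$. As
$Q\ge0$, this gives the Davies--Gaffney bound
$\|1_{\Omega_1}e^{-tA}1_{\Omega_2}\|\le e^{-R^2/4t}$ for sets at distance $R$.
That bound is equivalent to $1_{\Omega_1}\cos(t\sqrt A)1_{\Omega_2}=0$ for
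$|t|<R$ \cite{CS}.

\section{GUP and the quantum thermodynamics}
\subsection{The partition function}
As in Refs.~\cite{Fityo,AP}, we consider noninteracting particles with Boltzmann
statistics. All quantities are given per particle. The Hamiltonian is the form
sum $H=K+U(|X|)$. It is densely defined because the $\phi_n$ are bounded and $K$
is integrable in all cases considered. The exact and semiclassical partition
functions are
\begin{equation}
Z=\Tr e^{-H/k_BT},\qquad
Z_{\scl}=\frac1{(2\pi\hbar)^3}\int\dd^3X\,e^{-U/k_BT}\int\dd\mu\,e^{-K/k_BT}.
\end{equation}
Brackets $\langle\cdot\rangle$ denote classical averages with the weight in
$Z_{\scl}$. With $E=k_BT^2\partial_T\ln Z$ and $\mathcal C=\partial_TE$, the
semiclassical shifts from the undeformed theory are
\begin{equation}\label{shift}
\Delta E_{\scl}=-\frac32k_BT+\langle K\rangle,\qquad
\Delta\mathcal C_{\scl}=-\frac32k_B+
\frac{\langle K^2\rangle-\langle K\rangle^2}{k_BT^2}.
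\end{equation}
This is the general result of Ref.~\cite{AP}, with the sign of the variance term
corrected. It does not involve $U$.

Let $L$ be a length, to be thought of as the size of the thermal cloud, and set
\begin{equation}
u(\xi)=\frac{U(L\xi)}{k_BT},\qquad h=\frac{\hbar}{\rho_*L}.
\end{equation}
Thus $h$ compares the minimal length with $L$. We assume that $u\ge0$ is smooth
on $(0,\infty)$ and that, for some $s>1/2$ and all $n\ge1$,
\begin{equation}\label{class}
u(1)\le C_0,\qquad u(\xi)\ge c\,\xi^s-C_0,\qquad
|\xi^nu^{(n)}(\xi)|\le C_n\min(1,\sqrt\xi)\,\big(1+u(\xi)\big).
\end{equation}
This admits every nonnegative nonconstant polynomial in $|X|$. It also admits
$U=g|X|^s$, for which $L=(k_BT/g)^{1/s}$ gives $u=\xi^s$ at every temperature.

\begin{theorem}\label{t1}
Let the algebra satisfy {\rm(A)} and {\rm(B)}, and define
\begin{equation}\label{Phi}
\Phi=\frac{\hbar^2}{2}\big\langle|X|^{-2}\big\rangle\langle a\rangle
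-\frac{\hbar^2}{72\,m^2(k_BT)^4}\big\langle U'^2\big\rangle\big\langle F^2P^2\big\rangle .
\end{equation}
Fix $T_0>0$ and $0<\epsilon<\min(1/8,\eta/2)$. Then for every $n\ge0$, as
$h\to0$,
\begin{equation}\label{main}
(T\partial_T)^n\big[\ln Z-\ln Z_{\scl}-\Phi\big]=O(h^{2+\epsilon}),
\end{equation}
uniformly for $T\ge T_0$ and for all potentials obeying (\ref{class}) with fixed
constants. In particular,
\begin{equation}
E=E_{\scl}+k_BT^2\partial_T\Phi+O(k_BTh^{2+\epsilon}),\qquad
\mathcal C=\mathcal C_{\scl}+\partial_T(k_BT^2\partial_T\Phi)+O(k_Bh^{2+\epsilon}).
\end{equation}
\end{theorem}

The term $\Phi$ is $O(h^2)$. Because of the uniformity, the theorem covers both
$\hbar\to0$ at fixed $T$ and, for power laws, $T\to\infty$ at fixed $\hbar$.
Setting $f=F=1$ in Eq.~(\ref{Phi}) gives Wigner's term
$\Phi^0=-\hbar^2\langle U'^2\rangle/[24m(k_BT)^3]$.

The proof occupies the next three subsections. We choose momentum units with
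$\rho_*=1$ and put
\begin{equation}
B=u(h\sqrt A),\qquad V=K/k_BT,\qquad Z(z)=\Tr e^{-z(B+V)} .
\end{equation}
For real $z$ this is the partition function at temperature $T/z$. We let $z$
range over the complex disc $|z-1|\le1/2$, so that the estimates can be
differentiated at the end.

\subsection{The potential energy}
In this subsection only (A) is used. Fix $y\in\mathcal M$. We write $|x|$ for
the distance from $x$ to $y$, and identify $x$ with its normal coordinates when
$|x|<\ell=\ell(y)$. Let $\chi$ be a smooth function of $|x|/\ell$ that equals
$1$ for $|x|\le\ell/2$ and is supported in $|x|<\ell$. We compare the kernel of
$e^{-\tau zB}$ with its flat counterpart:
\begin{equation}
\psi_\tau(x)=e^{-\tau zB}(x,y),\qquad
g_\tau(x)=\int\frac{\dd^3\xi}{(2\pi h)^3}\,e^{ix\cdot\xi/h-\tau zu(|\xi|)} .
\end{equation}

\begin{lemma}\label{l1}
For $0<\tau\le1$, $0\le\alpha\le5/4$, $0\le\epsilon\le1/8$ and $R>0$, uniformly
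in $y$,
\begin{gather}
\big\||x|^\alpha\psi_\tau\big\|+\big\||x|^\alpha g_\tau\big\|_{L^2(\mathbb R^3)}
\le C(h\tau^{1/s})^{\alpha-3/2},\label{K1}\\
\big\||x|(\psi_\tau-\chi g_\tau)\big\|
\le Ch^{-1/2}(h/\ell)^\epsilon\,\tau^{-1/(2s)},\label{K2}\\
\psi_1(y)=\int\frac{\dd^3\xi}{(2\pi h)^3}\,e^{-zu}
\Big(1+\frac{h^2a(y)}{2|\xi|^2}\Big)+O\big(h^{-3}(h/\ell)^{2+\epsilon}\big),
\qquad|\psi_1(y)|\le Ch^{-3},\label{K3}\\
\big\|1_{|x|>2R}\,e^{-\tau zB}\,1_{|x|\le R}\big\|\le C(h/R)^{1/2}.\label{K4}
\end{gather}
\end{lemma}

{\it Proof.} We use finite propagation speed as in Ref.~\cite{CGT}. Let $\zeta$
be an even Schwartz function whose Fourier transform is supported in $(-1,1)$
and equals $1$ near $0$, and let $\zeta_b(\xi)=\zeta(\xi/b)/b$. Between sets at
distance $R$, the operator $\varphi(h\sqrt A)$ is unchanged when the even
function $\varphi$ is replaced by $\varphi-\varphi*\zeta_{h/R}$. For
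$\varphi=e^{-\tau zu(|\xi|)}$, condition (\ref{class}) gives
$|\varphi'|\le C|\xi|^{-1/2}$. So $\varphi$ is H\"older continuous of order
$1/2$ and $|\varphi-\varphi*\zeta_b|\le Cb^{1/2}$. This proves (\ref{K4}).

Next we prove (\ref{K1})--(\ref{K3}) for all $h>0$, without the powers of
$\tau$, when $e^{-\tau zu}$ is replaced by a smooth even function $\varphi$
supported in $1/2\le|\xi|\le2$. Call the two kernels $\psi$ and $g$. The
constants will depend on finitely many derivatives of $\varphi$.

By (\ref{ultra}), $\|\psi\|\le Ch^{-3/2}$ and $|\psi(y)|\le Ch^{-3}$. For $b\le1$
we have $|\varphi-\varphi*\zeta_b|\le C_nb^n(1+|\xi|)^{-2}$, so (\ref{ultra})
also gives $\|1_{|x|>R}\psi\|\le C_nh^{-3/2}(h/R)^n$ for $R\ge h$. Hence
$\||x|^\alpha\psi\|\le Ch^{\alpha-3/2}$ for $0\le\alpha\le2$, and the same holds
for $g$ by scaling. If $h\ge\ell$, these bounds and $|a|\le C\ell^{-2}$ already
give (\ref{K2}) and (\ref{K3}).

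Let $h<\ell$. Fourier transformation of $e^\lambda\varphi(\sqrt\lambda)$ gives
the representation, familiar from spectral multiplier theory \cite{DOS},
\begin{equation}\label{sub}
\varphi(h\sqrt A)=\int\dd\omega\,\widetilde\varphi(\omega)\,e^{-tA},\qquad
t=h^2(1-i\omega),
\end{equation}
where $\widetilde\varphi$ decreases rapidly. Let
$G_t=(4\pi t)^{-3/2}e^{-|x|^2/4t}$. The first two local heat coefficients
satisfy \cite{BGV}
\[
(\partial_t+A)\big[G_t(b_0+tb_1)\big]=tG_tAb_1,\qquad
b_0=(\det\gamma)^{-1/4},\qquad b_1(y)=a(y).
\]
By the uniform local geometry, $b_0=1+O(|x|^2/\ell^2)$ and
$|\nabla^nb_j|\le C\ell^{-2j-n}$. Put $p_t=\chi G_t(b_0+tb_1)$ and
$\mathcal E_t=(\partial_t+A)p_t$, and let $C_\omega$ denote constants that grow
at most polynomially in $\omega$. On the ray $t'=\theta(1-i\omega)$,
$0<\theta\le h^2$, we have
$|G_{t'}|\le(4\pi\theta)^{-3/2}e^{-|x|^2/[4\theta(1+\omega^2)]}$. Therefore
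$\|\mathcal E_{t'}\|\le C_\omega\theta^{1/4}\ell^{-4}$. This includes the terms
with derivatives of $\chi$, on whose support the Gaussian supplies any power of
$\theta/\ell^2$. Since $p_{t'}\to\delta_y$ as $\theta\to0$, Duhamel's formula
reads
\[
p_t-e^{-tA}(\cdot,y)=\int_0^t\dd t'\,e^{-(t-t')A}\mathcal E_{t'} .
\]
The $L^2$ norm of the right side is at most $C_\omega h^{-3/2}(h/\ell)^4$. By
(\ref{ultra}), its supremum is at most
\[
C_\omega\ell^{-4}\int_0^{h^2}(h^2-\theta)^{-3/4}\theta^{1/4}\dd\theta
\le C_\omega h^{-3}(h/\ell)^4 .
\]
Moreover $\|p_t-\chi G_t\|\le C_\omega h^{-3/2}(h/\ell)^2$, and
\[
p_t(y)=\frac{1+ta}{(4\pi t)^{3/2}}
=\int\frac{\dd^3\xi}{(2\pi h)^3}\,e^{-(1-i\omega)|\xi|^2}
\Big(1+\frac{h^2a}{2|\xi|^2}\Big).
\]
Inserting these in (\ref{sub}) gives (\ref{K3}) and
$\|\psi-\chi g\|\le Ch^{-3/2}(h/\ell)^2$. The inequality
$\||x|\Theta\|^2\le\|\Theta\|\,\||x|^2\Theta\|$, with $\Theta=\psi-\chi g$, then
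gives (\ref{K2}).

Finally, a dyadic partition of unity gives
$e^{-\tau zu(\xi)}=\sum_{j\in\mathbb Z}\varphi_j(2^{-j}\xi)$ for $\xi>0$, with
$\varphi_j$ supported in $[1/2,2]$. By (\ref{class}),
$|\varphi_j^{(n)}|\le C_n\exp(-c\tau2^{js})$. We apply the above estimates to
$\varphi_j$, with $2^{-j}h$ in place of $h$, and sum them using
$\sum_j2^{jp}\exp(-c\tau2^{js})\le C\tau^{-p/s}$ for $p>0$. The exponents that
occur are $p=3/2-\alpha$, $1/2-\epsilon$, $1-\epsilon$ and $3$, and all of them
are positive. \hfill$\square$

\subsection{Bounded kinetic energy}
We now add a bounded function $\widetilde V$ with $0\le\widetilde V\le2M$, where
$M\ge1$. For $0\le\lambda\le1$ put $H_\lambda=B+\lambda\widetilde V$,
$\Psi_\tau(x)=e^{-\tau zH_\lambda}(x,y)$ and $v=\widetilde V(y)$.

\begin{lemma}\label{l2}
Assume {\rm(A)}. Suppose that $|\widetilde V(x)-v|\le CMw(x)$, where
$w=\min(1,|x|/R)$ and $R>0$ may depend on $y$. Then for $0<\tau\le1$ and
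$0\le\epsilon\le1/8$,
\begin{gather}
\big\|w(\Psi_\tau-e^{-\tau z\lambda v}\psi_\tau)\big\|
\le CM^2h^{-3/2}(h/R)^{1+\epsilon},\label{P1}\\
\|w\Psi_\tau\|\le CM^2h^{-3/2}(h/R)\,\tau^{-1/(2s)},\label{P2}\\
\|\Psi_{1/2}\|\le Ch^{-3/2}
\big[e^{-\lambda v/4}(1+Mh/R)+M^2(h/R)^{1+\epsilon}\big].\label{P3}
\end{gather}
\end{lemma}

{\it Proof.} Let $\Theta_\sigma=(\widetilde V-v)\psi_\sigma$. By (\ref{K1}),
$\|\Theta_\sigma\|\le CN_\sigma$, where
$N_\sigma=Mh^{-3/2}(h/R)\sigma^{-1/(2s)}$. This is integrable at $\sigma=0$
because $s>1/2$. Duhamel's formula gives
\begin{equation}\label{duh}
\Psi_\tau=e^{-\tau z\lambda v}\psi_\tau-z\lambda\int_0^\tau\dd\sigma\,
e^{-\sigma z\lambda v}\,e^{-(\tau-\sigma)zH_\lambda}\Theta_\sigma .
\end{equation}
To justify this, apply the operator identity to $e^{-tA}(\cdot,y)$ and let
$t\downarrow0$. The left side converges as a Hilbert--Schmidt kernel. The right
side converges by dominated convergence, since the factor $e^{-tA}$ preserves
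the dyadic bounds used for (\ref{K1}).

We claim that, for $0\le t\le1$,
\begin{equation}\label{claim}
\|w\,e^{-tzB}\Theta_\sigma\|\le CN_\sigma(h/R)^\epsilon .
\end{equation}
For $h\ge R$ this holds because $e^{-tzB}$ is a contraction. For $h<R$ put
$R'=\sqrt{hR}$. By (\ref{K1}) with $\alpha=5/4$, the part of $\Theta_\sigma$ in
$|x|>R'$ has norm at most $CN_\sigma(h/R)^{1/8}$. Now apply $e^{-tzB}$ to the
remaining part. By (\ref{K4}), the result has norm at most
$CN_\sigma(h/R)^{1/4}$ in $|x|>2R'$, and in $|x|\le2R'$ we have
$w\le2(h/R)^{1/2}$. This proves (\ref{claim}).

A second use of Duhamel's formula gives
\begin{equation}\label{duh2}
\big\|(e^{-tzH_\lambda}-e^{-tz(B+\lambda v)})\Theta_\sigma\big\|
\le C\int_0^t\dd t'\,\big\|(\widetilde V-v)e^{-t'zB}\Theta_\sigma\big\|
\le CMN_\sigma(h/R)^\epsilon .
\end{equation}
Inserting (\ref{duh2}) in (\ref{duh}) gives (\ref{P3}), and together with
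(\ref{claim}) it gives (\ref{P1}). Equation (\ref{P2}) follows from (\ref{K1})
and from (\ref{P1}) with $\epsilon=0$. \hfill$\square$

To pass to the trace we interpolate. Let
\[
I(\lambda)=\Tr\big(e^{-zH_\lambda}Y\big),\qquad Y=e^{-z(1-\lambda)\widetilde V}.
\]
Then $I(1)=\Tr e^{-z(B+\widetilde V)}$, while
$I(0)=\int\psi_1(y)e^{-z\widetilde V(y)}\dd\mu(y)$ is given by (\ref{K3}). We
have
\[
I'(\lambda)=z\Tr\big(e^{-zH_\lambda}\widetilde VY\big)
-z\int_0^1\dd\tau\,\Tr\big(e^{-\tau zH_\lambda}\widetilde Ve^{-(1-\tau)zH_\lambda}Y\big).
\]
The kernels are symmetric because $H_\lambda$ is real. Symmetrizing in $x$ and
$y$, we obtain the exact identity
\begin{equation}\label{Ip}
I'(\lambda)=\frac z2\int_0^1\dd\tau\int\dd\mu(y)\,D_\tau(y),\qquad
D_\tau(y)=\int\dd\mu(x)\,\Psi_\tau\Psi_{1-\tau}\,\delta\widetilde V\,\delta Y,
\end{equation}
where $\delta\widetilde V=\widetilde V(x)-\widetilde V(y)$ and
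$\delta Y=Y(x)-Y(y)$. Note that $|\delta Y|\le|z|\,|\delta\widetilde V|$.

Suppose now that $|\nabla^n\widetilde V|\le CMd^{-n}$ for $n=1,2$. Then
Lemma~\ref{l2} applies with $R=\ell(y)$. We make two replacements in $D_\tau$.
First we replace $\Psi_\tau$ by $e^{-\tau z\lambda v}\chi g_\tau$, and likewise
$\Psi_{1-\tau}$. Since $|\delta\widetilde V\delta Y|\le CM^2w^2$, the error is
controlled by (\ref{K1}), (\ref{K2}), (\ref{P1}) and (\ref{P2}). Next we replace
$\chi^2\sqrt{\det\gamma}\,\delta\widetilde V\delta Y$ by
$(x\cdot\nabla\widetilde V)(x\cdot\nabla Y)$, with the gradients taken at $y$.
The difference is at most $CM^3(|x|/\ell)^{2+\epsilon}$ on all of $\mathbb R^3$,
so this error is controlled by (\ref{K1}). By the Cauchy--Schwarz inequality,
each of the two errors is at most
\begin{equation}\label{err}
CM^6h^{-3}(h/\ell)^{2+\epsilon}\,[\tau(1-\tau)]^{-1/(2s)} .
\end{equation}
The remaining integral follows from Plancherel's theorem:
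\[
\int\dd^3x\,x_ix_j\,g_\tau g_{1-\tau}
=\frac{\delta_{ij}}3\,h^2z^2\tau(1-\tau)\int\frac{\dd^3\xi}{(2\pi h)^3}\,u'^2e^{-zu}.
\]
Also, $e^{-z\lambda v}\nabla\widetilde V\cdot\nabla Y
=-z(1-\lambda)|\nabla\widetilde V|^2e^{-zv}$ at $y$. The integrals over $\tau$
and $\lambda$ give factors $1/6$ and $1/2$. If (B) holds and $\epsilon<\eta$, the
errors (\ref{K3}) and (\ref{err}) are integrable in $y$ by (\ref{int}).
Therefore
\begin{equation}\label{bdd}
\Tr e^{-z(B+\widetilde V)}=\int\frac{\dd^3\xi\,\dd\mu}{(2\pi h)^3}\,
e^{-z(u+\widetilde V)}
\Big[1+\frac{h^2a}{2|\xi|^2}-\frac{h^2z^4}{72}u'^2|\nabla\widetilde V|^2\Big]
+O(M^6h^{-1+\epsilon}).
\end{equation}

\subsection{Removal of the cutoff}
Take $0<\epsilon<\min(1/8,\eta/2)$ and $M=\ln^2h$. Put
$\widetilde V=M\vartheta(V/M)$, where $\vartheta$ is smooth and nondecreasing,
$\vartheta(t)\le t$, $\vartheta(t)=t$ for $t\le1$, and $\vartheta$ is constant
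for $t\ge2$. Condition (A) and $T\ge T_0$ give $|\nabla^nV|\le C(1+V)d^{-n}$ for
$n=1,2$. Hence (\ref{bdd}) applies. By the same bounds and (\ref{int}),
replacing $\widetilde V$ by $V$ on its right side costs $O(h^{-3}e^{-M/4})$,
which is smaller than any power of $h$.

It remains to make this replacement on the left side, which we call
$\widetilde Z(z)$. If $K$ is bounded, then $\widetilde V=V$ for small $h$.
Otherwise let $\delta$ be the value of $d$ at which $V=2M$. It is small,
uniformly in $T\ge T_0$. Since $|\nabla\widetilde V|\le CM/\max(d,\delta)$,
Lemma~\ref{l2} also applies with $R=\max(d(y),\delta)\le1$. By (B) and
(\ref{int}),
\begin{equation}\label{VR}
\int VR^{-2-2\epsilon}\dd\mu
\le2M\int d^{-2-2\epsilon}\dd\mu+\delta^{-2-2\epsilon}\int_{d<\delta}V\dd\mu\le CM .
\end{equation}
For real $z$ we apply Jensen's inequality to the diagonal elements of
$e^{-z(B+V)}$ in an eigenbasis of $B+\widetilde V$, and use $e^{-t}\ge1-t$. With
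(\ref{P3}) at $\lambda=1$ and (\ref{VR}), this gives
\begin{equation}\label{cut}
0\le\widetilde Z(z)-Z(z)\le z\int_{V>M}V(y)\,\|\Psi_{1/2}\|^2\,\dd\mu(y)
\le Ch^{-3}\big(M^3e^{-M/2}+M^5h^{2+2\epsilon}\big).
\end{equation}
The finiteness of the integral shows that these eigenvectors lie in the form
domain of $V$, as required. By the min--max principle, the ordered eigenvalues
of the two operators obey $\widetilde E_n\le E_n$. Hence, with
$\sigma=\operatorname{Re}z$,
\[
|e^{-z\widetilde E_n}-e^{-zE_n}|
\le|z|\int_{\widetilde E_n}^{E_n}e^{-\sigma t}\dd t
=\frac{|z|}{\sigma}\big(e^{-\sigma\widetilde E_n}-e^{-\sigma E_n}\big),
\]
and the bound (\ref{cut}) extends to $|\widetilde Z(z)-Z(z)|$ on the whole disc.

Thus (\ref{bdd}) holds with $V$ in place of $\widetilde V$. The powers of $M$
are absorbed by lowering $\epsilon$ slightly. The leading term $Z_{\scl}(z)$ is
$O(h^{-3})$ on the disc and is at least $ch^{-3}$ at $z=1$. So
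$|Z_{\scl}(z)|\ge ch^{-3}$ on a smaller fixed disc, where we can take
logarithms. Since $|\nabla K|=FP/m$, the correction is $\Phi$ at temperature
$T/z$. Cauchy's estimates at $z=1$ now give (\ref{main}), and Theorem~\ref{t1}
is proved. \hfill$\square$

\subsection{High temperatures}
We now fix $\hbar$ and take $U=g|X|^s$ with $g>0$ and $s>1/2$. Then
\begin{equation}\label{S}
S(T)\equiv\hbar^2\big\langle|X|^{-2}\big\rangle
=\hbar^2\,\frac{\Gamma(1/s)}{\Gamma(3/s)}\Big(\frac g{k_BT}\Big)^{2/s},
\end{equation}
which is proportional to $h^2$. Let $\Delta E=E-E^0$ and
$\Delta\mathcal C=\mathcal C-\mathcal C^0$, where the undeformed values $E^0$ and
$\mathcal C^0$ are also computed from the exact quantum trace.

\begin{theorem}\label{t2}
For every algebra satisfying {\rm(A)} and {\rm(B)}, as $T\to\infty$,
\begin{equation}\label{high}
\Delta E=\Delta E_{\scl}+\frac\kappa s\,k_BT\,S(T)\,[1+o(1)],\qquad
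\Delta\mathcal C=\Delta\mathcal C_{\scl}
+\frac\kappa s\,k_BS(T)\Big[1-\frac2s+o(1)\Big],
\end{equation}
where
\begin{equation}\label{kappa}
\kappa=\frac23\,\frac{\int_0^{\rho_*}(1+r'^2)\,\dd\rho}{\int_0^{\rho_*}r^2\,\dd\rho}>0 .
\end{equation}
Hence $\Delta E-\Delta E_{\scl}$ tends to $0$ for $s<2$, to $\kappa\hbar^2g$ for
$s=2$, and to $+\infty$ for $s>2$. In all cases $\Delta\mathcal C\to-3k_B/2$.
\end{theorem}

{\it Proof.} As $T\to\infty$, both $V$ and $\nabla V$ tend to zero pointwise.
The functions $ae^{-zV}$ and $|\nabla V|^2e^{-zV}$ are bounded by the integrable
function $Cd^{-2}$. By dominated convergence,
$\Phi=\frac12S\,[\bar a+o(1)]$, where $\bar a$ is the mean of $a$ with respect
to $\mu$. The convergence is uniform for $z$ near $1$, so it can be
differentiated. From (\ref{a}),
\[
\int_0^{\rho_*}a\,r^2\dd\rho=\Big[\frac{rr'}3+r\Big]_0^{\rho_*}
-\frac23\int_0^{\rho_*}(1+r'^2)\,\dd\rho .
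\]
By (A), $r$ varies by a bounded factor on each shell $\delta/2<d<\delta$. So (B)
gives $r^2\le Cd^{1+\eta}$ and $|rr'|\le Cd^\eta$. The boundary term vanishes,
and $\bar a=-\kappa$. Since $T\partial_TS=-2S/s$, Theorem~\ref{t1} gives the
corrections in (\ref{high}) for $E-E_{\scl}$ and $\mathcal C-\mathcal C_{\scl}$.

We must still show that the undeformed quantum corrections are smaller. Let
$h_0^2=\hbar^2/(2mk_BTL^2)$, which is $o(h^2)$. After a dilation, the
Feynman--Kac formula gives
\[
Z^0(T/z)=(4\pi h_0^2)^{-3/2}\,\mathbb E\int\dd^3x\,
\exp\Big(-z^{1+s/2}\int_0^1|x+h_0\omega_t|^s\,\dd t\Big),
\]
where $\omega_t$ is a Brownian bridge of variance $2t(1-t)$ in each component.
The right side is analytic near $z=1$. Moving the $t$ average outside the
exponential gives exactly the classical value. Let $b=h_0\max_t|\omega_t|$. The
region $|x|\le2b$ contributes at most $Cb^3$ to the difference of the two $x$
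integrals. For $|x|>2b$ we expand the exponential about the averaged exponent.
The linear term cancels, and the remainder is at most
$Cb^2|x|^{2s-2}e^{-c|x|^s}$. The relative error is therefore $O(h_0^2)$, and so
are its $z$ derivatives. This proves (\ref{high}). Finally,
$\langle V^2\rangle\to0$ by dominated convergence, so
$\Delta\mathcal C_{\scl}\to-3k_B/2$. \hfill$\square$

\section{Applications}\label{app}
We now turn to the two algebras studied in Ref.~\cite{AP}.

\subsection{KMM's GUP: minimal length}
Put $\nu=\sqrt{1+\beta'/\beta}$. Then $\rho_*=\pi/(2\nu\sqrt\beta)$ and
$P=\cot(\nu\sqrt\beta\,d)/(\nu\sqrt\beta)$. Near the edge, $r=\nu^2d+O(d^3)$ is
analytic in $d$, the kinetic energy has a double pole, and
$W=(1+\nu^2)/(\nu^4d^2)+O(1)$. So (A) and (B) hold with $\eta=1$, and
Theorem~\ref{t1} applies for every $\epsilon<1/8$. For $\beta'=0$ one finds
$a=-2\beta(1+\beta P^2)$, and the correction takes the simple form
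\begin{equation}
\Phi=-\beta\hbar^2\big\langle|X|^{-2}\big\rangle\big\langle1+\beta P^2\big\rangle
-\frac{\hbar^2\langle U'^2\rangle\big\langle P^2(1+\beta P^2)^2\big\rangle}
{72\,m^2(k_BT)^4}.
\end{equation}

For general $\beta'$, elementary integration gives
\[
\int r^2\dd\rho=\frac{\pi}{4\beta^{3/2}(1+\nu)^2},\qquad
\int r'^2\dd\rho=\int_0^\infty
\frac{(1+\nu^2\beta P^2)(1-\beta P^2)^2}{(1+\beta P^2)^4}\,\dd P
=\frac{\pi(1+\nu^2)}{8\sqrt\beta}.
\]
Therefore
\begin{equation}
\kappa_{\mathrm{KMM}}=\frac\beta3(1+\nu)^2\Big(1+\nu^2+\frac4\nu\Big),
\end{equation}
which equals $8\beta$ for $\beta'=0$. The semiclassical kinetic energy tends to
$(1+2/\nu)/(2m\beta)$ \cite{Fityo,AP}. For $U=g|X|^s$ we conclude that
\begin{equation}
\Delta E=-\frac32k_BT+\frac{1+2/\nu}{2m\beta}+o(1)
+\frac{\kappa_{\mathrm{KMM}}\hbar^2\,\Gamma(1/s)}{s\,\Gamma(3/s)}\,
g^{2/s}(k_BT)^{1-2/s}\,[1+o(1)].
\end{equation}
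For an oscillator of frequency $\omega$ with $\beta'=0$, the last term tends to
$4\beta m\hbar^2\omega^2$. For a quartic well it grows like $\sqrt T$, so
$\Delta E+\frac32k_BT$ does not saturate.

The known oscillator spectrum provides an independent check of
Eq.~(\ref{Phi}). To first order in $\beta$ and $\beta'$ we have
$a=\beta'-2\beta$ and
$\langle F^2P^2\rangle=3mk_BT+12(\beta+2\beta')(mk_BT)^2$. Thus
\begin{equation}\label{first}
\Phi-\Phi^0\simeq-\hbar^2\Big[\frac{2\beta-\beta'}2\big\langle|X|^{-2}\big\rangle
+\frac{\beta+2\beta'}6\,\frac{\langle U'^2\rangle}{(k_BT)^2}\Big].
\end{equation}
For the oscillator this equals $-(3\beta+\beta')m\hbar^2\omega^2/(2k_BT)$. On
the other hand, the first order shift of the levels in Ref.~\cite{Chang1} is
\[
\frac{m\hbar^2\omega^2}2\Big[(\beta+\beta')\big(n+\tfrac32\big)^2
+(\beta-\beta')\big(l(l+1)+\tfrac94\big)+\tfrac32\beta'\Big].
\]
Its thermal average is
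$\frac34(3\beta+\beta')m\hbar^2\omega^2\coth^2(\hbar\omega/2k_BT)$. It therefore
changes $\ln Z$ by
\[
-3(3\beta+\beta')mk_BT-\frac{(3\beta+\beta')m\hbar^2\omega^2}{2k_BT}+O(\hbar^4).
\]
The first term is Fityo's, and the second agrees with (\ref{first}).

\subsection{GUP$^*$: minimal length and maximal momentum}
Here $\rho=P-\beta P^3/3$ and $r=P(1-\beta P^2)$. With $p=\beta^{-1/2}-P$ we
have $d=\sqrt\beta\,p^2-\beta p^3/3$ and $r=2p+O(p^2)$. So $P$, $K$ and $r$ are
smooth functions of $\sqrt d$ up to the edge, and
\begin{equation}\label{edge}
r^2=\frac{4d}{\sqrt\beta}\,\big[1+O(\sqrt d)\big],\qquad
a=-\frac1{6d^2}+O(d^{-3/2}).
\end{equation}
The function $r'=(1-3\beta P^2)/(1-\beta P^2)$ decreases from $1$, so $W\ge0$ by
(\ref{W}). Hence (A) holds. But $\mu\{d<\delta\}$ is of order $\delta^2$, so (B)
fails, and $\langle a\rangle$ diverges logarithmically.

\begin{theorem}\label{t3}
For GUP$^*$, uniformly for $T\ge T_0$ and for potentials obeying (\ref{class}),
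as $h\to0$,
\begin{equation}\label{log}
\ln Z=\ln Z_{\scl}
-\frac{\hbar^2\big\langle|X|^{-2}\big\rangle\,e^{-1/(2m\beta k_BT)}}{3\sqrt\beta\,s_2}\,
\ln\frac1h+O(h^2),
\end{equation}
where $s_n=\int_0^{1/\sqrt\beta}P^n(1-\beta P^2)^3e^{-P^2/2mk_BT}\dd P$. The
remainder stays $O(h^2)$ under any number of derivatives $T\partial_T$ at fixed
$L$.
\end{theorem}

{\it Proof.} We again set $\rho_*=1$. Now $V$ is bounded, so we take
$\widetilde V=V$ and $M$ constant. We have
\[
|V(x)-V(y)|\le C\big|\sqrt{d(x)}-\sqrt{d(y)}\big|\le C|x|/\sqrt{d(y)} .
\]
So Lemma~\ref{l2} applies with $R=\sqrt{d(y)}$. By (\ref{P2}) and (\ref{Ip}),
\[
|Z(z)-I(0)|\le Ch^{-1}\int d^{-1}\dd\mu=O(h^{-1}).
\]
The layer $d<h$ has volume $O(h^2)$. By the second bound in (\ref{K3}), it
contributes $O(h^{-1})$ to $I(0)$, as it does to $Z_{\scl}(z)$. For $d>h$ we use
the expansion in (\ref{K3}) with $\epsilon=1/8$. Its integrated error is at most
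$Ch^{-1+\epsilon}\int_h^1t^{-1-\epsilon}\dd t=O(h^{-1})$. By (\ref{edge}),
\[
\int_{d>h}a\,e^{-zV}\dd\mu
=-\frac{8\pi}{3\sqrt\beta}\,e^{-z/(2m\beta k_BT)}\ln\frac1h+O(1).
\]
Since $\int e^{-V}\dd\mu=4\pi s_2$, division by $Z_{\scl}$ gives (\ref{log}). All
estimates are uniform for $z$ near $1$, so Cauchy's estimates apply as before.
\hfill$\square$

The coefficient of the logarithm never vanishes. Thus, for every potential in
our class, $Z/Z_{\scl}$ has no expansion in powers of $\hbar$ through second
order.

Reference \cite{AP} defines a maximal temperature for GUP$^*$ by
$s_6s_2=s_4^2$. This equation has no solution, because the Cauchy--Schwarz
inequality is strict here. The limit $T\to\infty$ can therefore be taken, and in
it $s_2\to16/(315\beta^{3/2})$, $s_4\to16/(1155\beta^{5/2})$ and
$\langle K\rangle\to3/(22m\beta)$. For $U=g|X|^s$ we have
$\ln(1/h)=s^{-1}\ln(T/T_0)+O(1)$. Theorem~\ref{t3} and the undeformed estimate
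in the proof of Theorem~\ref{t2} then give
\begin{align}
\Delta E&=\Delta E_{\scl}+\frac{105\,\beta}{8s^2}\,k_BT\,S(T)
\Big[\ln\frac T{T_0}+O(1)\Big],\\
\Delta\mathcal C&=\Delta\mathcal C_{\scl}+\frac{105\,\beta}{8s^2}\,k_BS(T)
\Big[\Big(1-\frac2s\Big)\ln\frac T{T_0}+O(1)\Big].
\end{align}
Again $\Delta E-\Delta E_{\scl}\to0$ exactly when $s<2$, and
$\Delta\mathcal C\to-3k_B/2$ for all $s>1/2$. In contrast with KMM's GUP, the
energy difference is unbounded already for the oscillator:
\begin{equation}
\Delta E=-\frac32k_BT+\frac{105}{32}\,\beta m\hbar^2\omega^2\ln\frac T{T_0}+O(1).
\end{equation}

\section{Conclusions}
We have derived the semiclassical GUP thermodynamics of Refs.~\cite{Fityo,AP}
from the quantum trace and found its leading correction, without expanding in
the deformation parameters. In terms of the ratio $h$ of the minimal length to
the size of the thermal cloud, the relative correction to the partition function
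is $O(h^2)$ for KMM's GUP and of order $h^2\ln(1/h)$ for GUP$^*$. It couples the
potential to the geometry of momentum space, so the exact shifts do depend on
the system. For power law potentials, the high temperature limit of the heat
capacity shift remains universal. The potential-dependent part of the energy
shift is small compared with $k_BT$, but it tends to zero only for wells softer
than the harmonic one. For steeper wells it eventually exceeds the semiclassical
saturation energy.

These results concern noninteracting particles in central potentials obeying
(\ref{class}), with the Friedrichs realization of $X^2$. We have not treated
hard walls, the Snyder case $\beta=0$, or noncentral potentials, which require
an ordering rule. The nonlogarithmic $h^2$ term for GUP$^*$ also remains to be
computed.

\begin{thebibliography}{99}
\bibitem{Garay} L.~J. Garay, Int. J. Mod. Phys. A {\bf 10}, 145 (1995).
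\bibitem{Hoss} S. Hossenfelder, Living Rev. Relativity {\bf 16}, 2 (2013).
\bibitem{KMM} A. Kempf, G. Mangano and R.~B. Mann, Phys. Rev. D {\bf 52}, 1108 (1995).
\bibitem{Kempf} A. Kempf, J. Phys. A {\bf 30}, 2093 (1997).
\bibitem{Pedram} P. Pedram, Phys. Lett. B {\bf 714}, 317 (2012); {\bf 718}, 638 (2012).
\bibitem{Chang1} L.~N. Chang, D. Minic, N. Okamura and T. Takeuchi, Phys. Rev. D {\bf 65}, 125027 (2002).
\bibitem{Brau} F. Brau, J. Phys. A {\bf 32}, 7691 (1999).
\bibitem{Benczik} S. Benczik, L.~N. Chang, D. Minic and T. Takeuchi, Phys. Rev. A {\bf 72}, 012104 (2005).
\bibitem{Chang2} L.~N. Chang, D. Minic, N. Okamura and T. Takeuchi, Phys. Rev. D {\bf 65}, 125028 (2002).
\bibitem{Fityo} T.~V. Fityo, Phys. Lett. A {\bf 372}, 5872 (2008), arXiv:0712.0891.
\bibitem{Pachol} A. Pacho{\l}, arXiv:2409.05110.
\bibitem{Ivetic} B. Iveti\'c and G.~G. Luciano, arXiv:2602.02506.
\bibitem{AP} M. Abbasiyan-Motlaq and P. Pedram, {\it Generalized uncertainty principle and thermostatistics: a semiclassical approach}, Int. J. Theor. Phys. {\bf 55}, 1953 (2016).
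\bibitem{Tao} J. Tao, P. Wang and H. Yang, arXiv:1211.5650.
\bibitem{AP0} M. Abbasiyan-Motlaq and P. Pedram, arXiv:1406.3189.
\bibitem{PW} A. Pacho{\l} and A. Wojnar, arXiv:2607.15760.
\bibitem{Wagner} F. Wagner, Phys. Rev. D {\bf 104}, 126010 (2021), arXiv:2110.11067.
\bibitem{WK} E. Wigner, Phys. Rev. {\bf 40}, 749 (1932); J.~G. Kirkwood, Phys. Rev. {\bf 44}, 31 (1933).
\bibitem{BP} C. B\"ar and F. Pf\"affle, arXiv:0805.0704.
\bibitem{CdV} Y. Colin de Verdi\`ere, arXiv:1103.4461.
\bibitem{Acuna} L. Acu\~na Valverde, arXiv:1209.4369.
\bibitem{Cheeger} J. Cheeger, J. Differential Geom. {\bf 18}, 575 (1983); A. Suleymanova, arXiv:1701.01874.
\bibitem{Davies} E.~B. Davies, {\it Heat Kernels and Spectral Theory} (Cambridge University Press, 1989).
\bibitem{CS} A. Sikora, Math. Z. {\bf 247}, 643 (2004); T. Coulhon and A. Sikora, Proc. London Math. Soc. {\bf 96}, 507 (2008).
\bibitem{CGT} J. Cheeger, M. Gromov and M. Taylor, J. Differential Geom. {\bf 17}, 15 (1982).
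\bibitem{DOS} X.~T. Duong, E.~M. Ouhabaz and A. Sikora, J. Funct. Anal. {\bf 196}, 443 (2002).
\bibitem{BGV} N. Berline, E. Getzler and M. Vergne, {\it Heat Kernels and Dirac Operators} (Springer, 1992), Ch.~2; D.~V. Vassilevich, Phys. Rep. {\bf 388}, 279 (2003).
\end{thebibliography}

\end{document}
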